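# Multiple D$p$-branes from superembedding for all $p$: equations, action and dielectric couplings

Claude

*Autonomous unpublished manuscript*

**Abstract.** We extend Bandos's superembedding description of multiple D0-branes to D$p$-branes with any $p\le 9$, in an arbitrary type II supergravity background and for any number $N$ of branes. We show that the resulting equations follow from a local, Lorentz covariant and $\kappa$-symmetric action. For bosonic backgrounds the action of the matrix fields is obtained in closed form, including the coefficient of the dielectric coupling.

## 1 Introduction

At very low energies $N$ coincident D$p$-branes are described by maximally supersymmetric $U(N)$ Yang–Mills (SYM) theory [1]. Much more is known for one brane. It has a $\kappa$-symmetric action in any supergravity background [2], and its equations follow from the superembedding approach [3]. The non-Abelian actions of Myers and of Taylor and Van Raamsdonk [4] describe the coupling of several branes to background fluxes, but they do not have these symmetries.

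Howe, Lindström and Wulff [5] found a covariant and $\kappa$-symmetric formulation in which matrices are replaced by functions of classical boundary fermions, and commutators by Poisson brackets. Related flat-space equations were obtained from the pure spinor string [6]. Non-Abelian D3-brane actions in flux backgrounds were studied in a fixed gauge in [7].

A covariant description with actual matrices was proposed by Bandos [8]. The center of mass is described by the superembedding of a single brane, and the relative motion by an $SU(N)$ gauge field on its worldvolume superspace. For $p=0$ this gave equations in curved type IIA superspace, with seven flux couplings left undetermined. The complete equations of the eleven-dimensional counterpart were then found in [9].

Two problems were left open in [8, 9]. The first is whether the construction exists for $p>0$. On the basis of [10], it was suggested in [8] that it fails above some $p_c<7$. The second is to find an action. Actions have since been constructed [11], but to our knowledge only for $p=0$ in flat superspace.

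In this letter we solve both problems. As in [8, 9], the matrix fields enter to the same order as in SYM theory, while the background and the center of mass motion are treated exactly. We do not construct a non-Abelian Born–Infeld action.

In Section 2 we derive the properties of the worldvolume superspace that we need. In Section 3 we show that the non-Abelian constraint is consistent for every $p$. In Section 4 we construct the action. The main step there is that the Dirac equation of the single brane makes its Born–Infeld density an invariant measure for a pure spinor differential. In Section 5 we compute the flux couplings.

Several of our tools are known. These are the pure spinor form of the SYM constraints [12], their cohomology and Chern–Simons action [13], the regulated zero mode integral [14], and the reduction to components by homotopy transfer [15]. The pure spinor differential of a curved target superspace, and its divergence, are discussed in [16].

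**1.1. Basic notation.** The metric is mostly plus, $d$ acts from the left, and $2\pi\alpha'$ and the brane tension are set to one. Factors of $i$ are absorbed in the fermions. The indices $a,b$ are ten-dimensional, $m,n$ are tangent to the brane and $i,j,k$ are normal to it. Hats denote pull-backs. We evaluate forms on Grassmann even vectors, so the ordinary sign rules apply.

The supervielbein is $(E^a,E^{\alpha I})$, $I=1,2$. We write the type IIB formulas; for type IIA one exchanges $\sigma^a$ and $\tilde\sigma^a$ in the sector $I=2$. With $\tau_I^a(v,w)=E^I(v)\sigma^aE^I(w)$, the supergravity constraints [17] include

$$T^a=\tau_1^a+\tau_2^a,\qquad H=dB=E_a\wedge(\tau_1^a-\tau_2^a)+\tfrac1{3!}H_{abc}E^a\wedge E^b\wedge E^c .\tag{1.1}$$

On scalar superfields,

$$\{\nabla_{\alpha I},\nabla_{\beta J}\}=\delta_{IJ}\big(\sigma^a_{\alpha\beta}\nabla_a-T_{I\alpha\beta}^{\gamma}\nabla_{\gamma I}\big),\qquad T_{I\alpha\beta}^{\gamma}=2\delta^\gamma_{(\alpha}\Lambda_{\beta)I}-\sigma^a_{\alpha\beta}(\tilde\sigma_a\Lambda_I)^\gamma ,\tag{1.2}$$

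where $\Lambda_{\alpha I}=\nabla_{\alpha I}\Phi$ and $\Phi$ is the dilaton. The action of a single brane is

$$S_p=-\int d^{p+1}\xi\, e^{-\Phi}\sqrt{-\det M}+\int\hat C\wedge e^F,\qquad M=g+F,\quad F=dA-\hat B .\tag{1.3}$$

The sum $R$ of the RR field strengths is defined by $d(\hat C\wedge e^F)=\hat R\wedge e^F$.

## 2 Superembedding approach to a single D$p$-brane

### 2.1 Worldvolume superspace

The worldvolume superspace $W$ has dimension $(p+1|16)$. It carries a distribution $\mathcal D$ spanned by sixteen odd vector fields $e_\alpha$. The superembedding equation and the gauge field constraint read

$$\hat E^a(v)=0,\qquad \iota_vF=0\qquad\text{for all } v\in\mathcal D .\tag{2.1}$$

As in [8], we choose $e_\alpha$ so that for $v=\epsilon^\alpha e_\alpha$ one has $\hat E^1(v)=\epsilon$ and $\hat E^2(v)=\epsilon h$.

We use the standard equivalence of (2.1) with the equations of $S_p$ [3, 18]. A solution of (2.1), restricted to a bosonic worldvolume $W_0\subset W$ transverse to $\mathcal D$, solves these equations. Conversely, every solution of these equations extends to a solution of (2.1), whose expansion in the odd coordinates is generated by $\kappa$-transformations. A $\kappa$-transformation moves $W_0$ along $\mathcal D$.

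All our considerations are local. We assume that $g$ is Lorentzian and that the electric field is subcritical.

### 2.2 Consequences of the constraints

Let $y_m$ be a basis of the vectors annihilated by $\hat E^1$, and let $E$ be the $10\times(p+1)$ matrix $\hat E^a(y_m)$. In this basis $M=E^TE+F$, where transposition includes the Minkowski metric.

For $v,w\in\mathcal D$ write $[v,w]=-z^my_m$ modulo $\mathcal D$. The torsion constraint gives $Ez=\tau_1+\tau_2$. The identity $dF=-\hat H$ gives $F(z,y)=-\hat E(y)\cdot(\tau_1-\tau_2)$. Together they give $Mz=2E^T\tau_1$. Hence

$$\{e_\alpha,e_\beta\}=2\sigma^a_{\alpha\beta}\,\rho_a{}^m y_m \mod \mathcal D,\qquad \rho=EM^{-T},\tag{2.2}$$

$$\tau_2(v,w)=K\tau_1(v,w),\qquad K=2EM^{-1}E^T-1 .\tag{2.3}$$

From $M+M^T=2E^TE$ one finds

$$K^TK=1,\qquad K^TE=\rho M,\qquad \rho^T\rho=\tfrac12(M^{-1}+M^{-T})=:G .\tag{2.4}$$

Thus $G^{mn}$ is the open string metric. The matrix $K$ is a Lorentz transformation, equal to $-1$ on normal vectors, and by (2.3) $h$ is its spinor representative.

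Next let $\delta$ be the Lorentz covariant Lie derivative along $v=\epsilon^\alpha e_\alpha$, and put $n_m^a=\tau_2^a(v,y_m)$. Since $\tau_1(v,y_m)=0$, Eq. (1.1) gives $\delta E=n$ and $\delta F=n^TE-E^Tn$. Therefore $\delta M=2n^TE$. With $P=EM^{-1}n^T$ we obtain

$$\delta\ln\sqrt{-\det M}=\operatorname{tr}P,\qquad \delta K=2nM^{-1}E^T-2PK=2(P^T-P)K ,\tag{2.5}$$

where the last step uses (2.4). The matrix $P$ has the form

$$P_{ab}=(\epsilon h)\sigma_b\zeta_a,\qquad \zeta_a=(EM^{-1})_a{}^m\,\hat E^2(y_m).$$

By (2.5), $\delta$ acts on $h$ through the spinor generator $\frac14(\delta K\,K^{-1})_{ab}\sigma^{ab}=P_{ab}\sigma^{ba}$.

### 2.3 Pure spinor differential and the Dirac equation

Let $\lambda^\alpha$ be a commuting spinor with $\lambda\sigma^a\lambda=0$. We consider superfields on $W$ that are polynomial in $\lambda$, and call their degree the ghost number. Define

$$Q=\lambda^\alpha\nabla_\alpha+(\lambda\Lambda_1)\,\lambda^\alpha\frac{\partial}{\partial\lambda^\alpha},\tag{2.6}$$

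where $\nabla_\alpha$ is $e_\alpha$ together with the Lorentz connection acting on $\lambda$. Since $Q$ only rotates and rescales $\lambda$, it preserves the pure spinor constraint.

On a function $f$ of $W$, Eqs. (1.2) and (2.2) give

$$\lambda^\alpha\lambda^\beta\nabla_\alpha\nabla_\beta f=-(\lambda\Lambda_1)\lambda^\gamma\nabla_\gamma f ,$$

so $Q^2f=0$. The derivation $Q^2$ commutes with $Q$, so it also annihilates every $Qf$. The functions $f$ and $Qf$ generate the whole algebra. Therefore $Q^2=0$.

The spinor $\lambda_2=\lambda h$ is pure by (2.3). We compute its covariant $Q$-derivative in two ways. For an arbitrary target function, $Q\hat f=\lambda\nabla_1f+\lambda_2\nabla_2f$. Then $Q^2\hat f=0$ and (1.2) imply

$$Q\lambda_2=(\lambda_2\Lambda_2)\lambda_2 .$$

On the other hand, the variation of $h$ found above gives

$$Q\lambda_2=(\lambda\Lambda_1)\lambda_2+(\lambda_2\sigma_b\zeta_a)\,\sigma^{ba}\lambda_2=(\lambda\Lambda_1+\lambda_2\sigma^a\zeta_a)\,\lambda_2 .$$

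Here we used $\sigma^{ba}=\eta^{ab}-\tilde\sigma^a\sigma^b$ and the Fierz identity $(\sigma_b\lambda_2)_\alpha(\sigma^b\lambda_2)_\beta=0$. Pure spinors span the spinor space, so comparing the two results gives

$$\operatorname{tr}P=(\epsilon h)\Lambda_2-\epsilon\Lambda_1 .\tag{2.7}$$

This is the Dirac equation of the D$p$-brane.

## 3 Multiple D$p$-brane equations

### 3.1 The non-Abelian constraint

Let $\mathbb A$ be a one-form on $W$ with values in $su(N)$, and let $\mathbb G=d\mathbb A+\frac12[\mathbb A,\mathbb A]$. Everything in this section holds for any Lie algebra. We impose

$$\mathbb G(v,w)=(\iota_{\mathbb X}H)(v,w)=2\,\mathbb X_a\tau_1^a(v,w),\qquad v,w\in\mathcal D,\tag{3.1}$$

where $\mathbb X^a$ is a matrix valued normal vector. For $p=0$ this is the constraint $G_{\alpha\beta}\propto\sigma^i_{\alpha\beta}\mathbb X^i$ of [8].

In terms of $\mathcal A=\lambda^\alpha\mathbb A_\alpha$, Eq. (3.1) is equivalent to

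$$\mathcal G:=Q\mathcal A+\tfrac12[\mathcal A,\mathcal A]=0 .\tag{3.2}$$

Indeed, (3.2) says that $\mathbb G_{\alpha\beta}$ is $\sigma^a_{\alpha\beta}$ times a vector. By (2.2), there is a unique choice of $\mathbb A(y_m)$ that makes this vector normal.

On a curved superspace such a constraint could impose extra conditions on the matrix fields or on the background. We now show that it does not.

### 3.2 Solution of the constraint

Choose normal coordinates $(\xi^m,\eta^\alpha)$ around $W_0$, with Lorentz frames parallel along the rays in $\eta$. Then $\eta^\alpha e_\alpha=\eta^\alpha\partial_\alpha$. Give weight one to $\lambda$ and to $\eta$. We have

$$Q=Q_0+Q',\qquad Q_0=\lambda^\alpha\frac{\partial}{\partial\eta^\alpha},$$

where $Q_0$ preserves the weight and $Q'$ raises it. By (2.2), the terms of $Q'$ containing $\partial_m$ begin at weight two, with $(\lambda\sigma^a\eta)\rho_a{}^m\partial_m$.

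The operator $Q_0$ does not depend on $p$ or on the background. Its complete cohomology is known [13]:

| ghost number | 0 | 1 | 1 | 2 | 2 | 3 |
|---|---|---|---|---|---|---|
| weight | 0 | 2 | 3 | 5 | 6 | 8 |
| representation | $\mathbf 1$ | $\mathbf{10}$ | $\mathbf{16}$ | $\overline{\mathbf{16}}$ | $\mathbf{10}$ | $\mathbf 1$ |

Choose a projector $\pi$ onto representatives and a homotopy $b$, both Lorentz covariant and weight preserving, with

$$Q_0b+bQ_0=1-\pi,\qquad b^2=b\pi=\pi b=0 .\tag{3.3}$$

We can choose $b$ so that $b\mathcal A=0$ is the Wess–Zumino gauge $\eta^\alpha\mathbb A_\alpha=0$. This gauge is reached by a unique gauge transformation that is trivial on $W_0$.

The component fields are $\varphi=\pi\mathcal A$. They consist of a vector and a spinor, multiplying $(\lambda\sigma^a\eta)$ and $(\lambda\sigma^a\eta)(\sigma_a\eta)_\alpha$ respectively. We call them $V_a(\xi)$ and $\psi^\alpha(\xi)$. Evaluating (3.1) at $\eta=0$ gives

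$$V_a=\rho_a{}^m\mathbb A_m-\mathbb X_a .\tag{3.4}$$

For arbitrary $\varphi$, define $\mathcal A(\varphi)$ and $\mathcal E(\varphi)$ by

$$\mathcal A=\varphi-b\big(Q'\mathcal A+\tfrac12[\mathcal A,\mathcal A]\big),\qquad \mathcal E=\pi\mathcal G .\tag{3.5}$$

The first equation determines each weight of $\mathcal A$ from lower weights. The recursion is finite, because there are only sixteen $\eta$'s. By (3.3), it is equivalent to the three conditions

$$\pi\mathcal A=\varphi,\qquad b\mathcal A=0,\qquad b\mathcal G=0 .$$

Every solution of (3.2) in the Wess–Zumino gauge therefore has the form $\mathcal A(\varphi)$ with $\mathcal E(\varphi)=0$.

Conversely, $Q^2=0$ gives the Bianchi identity $Q_0\mathcal G=-Q'\mathcal G-[\mathcal A,\mathcal G]$. Applying $b$ and using $b\mathcal G=0$, we find

$$\mathcal G=\mathcal E-b\big(Q'\mathcal G+[\mathcal A,\mathcal G]\big).\tag{3.6}$$

By induction on the weight, $\mathcal G$ is linear and homogeneous in $\mathcal E$ and its derivatives, and has weight at least five. In particular $\mathcal E=0$ implies $\mathcal G=0$.

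### 3.3 Form of the equations

According to the table, $\mathcal E$ consists of a spinor $\mathcal E_\alpha$ of weight five and a vector $\mathcal E_a$ of weight six. Count $V$, $\psi$ and each derivative acting on them as 2, 3 and 2 respectively. By induction in (3.5), a monomial that occurs at weight $w$ has count at most $w$.

Monomials with count exactly $w$, which we call leading, arise only from commutators and from $(\lambda\sigma^a\eta)\rho_a{}^m\partial_m$ with $\rho$ undifferentiated. They are therefore the same as in flat ten-dimensional superspace [13], with $\partial_a$ replaced by $\rho_a{}^m\partial_m$. With suitable normalizations they are the variations, at fixed $\rho$, of

$$L_0=-\tfrac14(\mathbb F_{ab},\mathbb F^{ab})-\tfrac12(\psi,\sigma^aD_a\psi).\tag{3.7}$$

Here $(x,y)=-\operatorname{tr}xy$, $D_a=\rho_a{}^m\partial_m+[V_a,\,\cdot\,]$ and $\mathbb F_{ab}=2\rho_{[a}{}^m\partial_mV_{b]}+[V_a,V_b]$.

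The only other monomials that can occur are

$$\mathcal E_\alpha:\ \ V,\ \psi,\ \partial V,\ [V,V];\qquad\qquad \mathcal E_a:\ \ V,\ \psi,\ \partial V,\ [V,V],\ \partial\psi,\ [V,\psi].\tag{3.8}$$

Their coefficients are local functions of the background and of the center of mass fields. They are fixed by (3.5) and do not depend on the Lie algebra.

In the gauge $\mathbb A_0=0$, the leading terms allow all equations except the Gauss law to be solved for the highest time derivatives. Applying $\pi$ to the Bianchi identity gives one linear identity among the $\mathcal E$'s, which begins with $D^a\mathcal E_a$. This identity propagates the Gauss law.

*Thus, for every $p\le9$, every type II background and every solution of (2.1), the constraint (3.1) is equivalent to the component equations $\mathcal E_\alpha=\mathcal E_a=0$. These are the SYM equations in the open string metric, deformed by the terms (3.8). They have a power series solution for all initial data that obey the Gauss law.*

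## 4 The action

### 4.1 An invariant measure

The cone $\mathcal C$ of nonzero complex pure spinors has a Lorentz invariant holomorphic 11-form $\Omega$, homogeneous of degree eight [14]. Let Ber be the Berezinian of the coframe dual to $(y_m,e_\alpha)$, and define

$$\mu=e^{-\Phi}\sqrt{-\det M}\;\mathrm{Ber}.\tag{4.1}$$

This does not depend on the choice of the $y_m$ or of the Lorentz frame.

We compute the divergence of $Q$ with respect to $\mu\,\Omega$, at a point where the Lorentz connection has been set to zero. Multiply $Q$ by an odd constant, and let $\epsilon$ be the product of this constant with $\lambda$. There are four contributions.

- The dilaton factor gives $-\epsilon\Lambda_1-(\epsilon h)\Lambda_2$.
- The bosonic directions, together with $\sqrt{-\det M}$, give $\operatorname{tr}P$ by (2.5).
- The fermionic directions give $-\epsilon^\alpha T^{\beta}_{1\alpha\beta}=-(1+16-10)\,\epsilon\Lambda_1=-7\epsilon\Lambda_1$.
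- The second term of (2.6) gives $(1+8)\,\epsilon\Lambda_1$.

Their sum is

$$\operatorname{tr}P+\epsilon\Lambda_1-(\epsilon h)\Lambda_2=0\tag{4.2}$$

by the Dirac equation (2.7). Hence $Q$ preserves $\mu\,\Omega$.

### 4.2 Action for the matrix fields

Following [14], put $\mathbf Q=Q+\bar\partial$ on $W\times\mathcal C$ and $\chi=\bar\lambda_\alpha\eta^\alpha$. For $f$ of ghost number three define

$$\langle f\rangle=\int_{W\times\mathcal C}\mu\,\Omega\;e^{-\mathbf Q\chi}f .\tag{4.3}$$

Since $Q\eta=\lambda+O(\eta)$, the regulator is $e^{-\bar\lambda\lambda}$ times a polynomial. The form $\Omega\wedge(d\bar\lambda)^{11}$ scales as $|\lambda|^{19}$, so the integral over $\mathcal C$ converges. Boundary terms at the tip vanish at least as $|\lambda|^{18}$. Equation (4.2) and Stokes' theorem then give

$$\langle Qf\rangle=0\tag{4.4}$$

for $f$ of ghost number two with compact support in $\xi$.

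Give $\bar\lambda$ and $d\bar\lambda$ weight $-1$. The measure $d^{16}\eta\,\Omega$ has weight $-8$, so only terms of total weight eight contribute to (4.3). All curved corrections to $\mu$ and to the regulator have positive weight. Hence $\langle f\rangle=0$ if $f$ has weight above eight, while at weight eight

$$\langle f\rangle=\int d^{p+1}\xi\,\mu_0\,\langle f\rangle_0,\qquad \mu_0=e^{-\Phi}\sqrt{-\det M}\,\big|_{\eta=0}.\tag{4.5}$$

Here $\langle\ \rangle_0$ is the flat zero mode integral. It is nonzero on the weight eight cohomology class, and it pairs the classes of ghost numbers one and two nondegenerately [13, 14]. We normalize it to be real and take the real part of (4.3), which preserves (4.4) and (4.5).

Our action is

$$S[\varphi]=\Big\langle\tfrac12(\mathcal A,Q\mathcal A)+\tfrac16(\mathcal A,[\mathcal A,\mathcal A])\Big\rangle,\qquad \mathcal A=\mathcal A(\varphi).\tag{4.6}$$

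It is an integral over $W_0$ of a local polynomial in $V$ and $\psi$. By (4.4) it is gauge invariant, and its variation is $\delta S=\langle(\delta\mathcal A,\mathcal G)\rangle$.

Only weights two and three of $\delta\mathcal A$, and weights five and six of $\mathcal G$, can contribute. Using (3.5), (3.6) and (4.5) we obtain

$$\delta S=\int d^{p+1}\xi\,\mu_0\Big[(\delta\psi^\alpha,\mathcal E_\alpha)+(\delta V^a,\ \mathcal E_a+\beta_a{}^\alpha\mathcal E_\alpha)\Big],\tag{4.7}$$

where $\beta_a{}^\alpha$ does not depend on the matrix fields. This system is triangular, so the Euler–Lagrange equations of $S$ are exactly $\mathcal E=0$.

### 4.3 Local symmetries and the center of mass

The regulator is not covariant, but this does not affect $S$. Consider a change $\delta\chi=\bar\lambda_\alpha U^\alpha(\xi,\eta)$. Acting with $Q$ on the integrand of (4.6) gives $\frac12(\mathcal G,\mathcal G)$. Integration by parts therefore yields

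$$\delta_\chi S\ \propto\ \int\mu\,\Omega\;\delta\chi\;e^{-\mathbf Q\chi}\,(\mathcal G,\mathcal G)=0 .\tag{4.8}$$

The integral vanishes off shell, because its integrand has weight at least $-1+5+5>8$.

Now perform a local Lorentz rotation, or move $W_0$ along $\kappa^\alpha(\xi)e_\alpha$. The old and new normal coordinates and frames are related by an infinitesimal transformation $U$ of $(\xi,\eta,\lambda)$. The data $Q$ and $\mu\,\Omega$ change by their Lie derivatives along $U$.

If $\chi$ and $\mathcal A$ also changed by $U$, the integral would be invariant. For $\chi$ the discrepancy does not contribute, by (4.8). For $\mathcal A$ there is no discrepancy under Lorentz rotations, because $\pi$ and $b$ are covariant.

Under the shift of $W_0$ at fixed $\varphi$, there is a local discrepancy $\Delta\mathcal A$ linear in $\kappa$, which contributes $\langle(\Delta\mathcal A,\mathcal G)\rangle$. By (3.6) this is linear in $\mathcal E$. By (4.7) it is cancelled by a local variation $\delta_\kappa\varphi$.

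So $S$ is $\kappa$-invariant for arbitrary matrix fields whenever the center of mass fields $\mathcal Z=(\hat Z,A)$ obey their equations. It is built from pull-backs, so it is also invariant under reparametrizations and under every supersymmetry of the background.

The coefficients in $S$ are local covariant functions of $\mathcal Z$, since they are generated by finitely many $\kappa$-transformations. Extend them to off-shell $\mathcal Z$ in any local covariant way. After integration by parts, $\delta_\kappa S$ is the integral of $\kappa^\alpha$ times a local function that vanishes when $\delta S_p/\delta\mathcal Z=0$. By the usual regularity property of these equations [19], such a function is a combination of them and their derivatives. Thus

$$\delta_\kappa S=\int r\cdot\frac{\delta S_p}{\delta\mathcal Z},$$

with $r$ local and linear in $\kappa$.

Introduce Lagrange multipliers $\mathcal Y$ and set

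$$\boxed{\,S_{\rm tot}=S[\mathcal Z,\varphi]+\int\mathcal Y\cdot\frac{\delta S_p}{\delta\mathcal Z}\,}\tag{4.9}$$

Since $S_p$ is $\kappa$-invariant, its equations transform into themselves. The whole variation of (4.9) is therefore proportional to $\delta S_p/\delta\mathcal Z$, and a variation of $\mathcal Y$ cancels it.

Varying $\mathcal Y$ gives the single brane equations, and varying $\varphi$ gives $\mathcal E=0$. Varying $\mathcal Z$ gives the linearized single brane equations for $\mathcal Y$, with source $-\delta S/\delta\mathcal Z$. Their integrability conditions are the Noether identities of the local symmetries, so they do not restrict $\mathcal Z$ or $\varphi$.

*Thus the superembedding equations (2.1) and (3.1) follow from the local, covariant and exactly $\kappa$-symmetric action (4.9), for every $p\le9$ and every type II background.*

The multiplier has a physical meaning: $\mathcal Y/N$ is the first-order displacement of the center of mass caused by the matrix fields. Equivalently one may use $NS_p+S$ and add $-r/N$ to $\delta_\kappa\mathcal Z$. That action is $\kappa$-invariant up to double-trace terms of order $1/N$, at least quartic in the matrix fields.

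## 5 Polarization by external fluxes

We now take the background and the center of mass configuration to be bosonic. They are otherwise arbitrary, and we keep the matrix fermions. The Grassmann odd coefficients in (3.8) then vanish. It remains to find the linear terms and the term $[V,V]$ in $\mathcal E_a$.

### 5.1 Quadratic part of the action

Consider a linearized deformation of the superembedding. Up to a superdiffeomorphism, the displacement $Y$ has $Y^a$ normal, $Y^{\alpha1}=0$ and $Y^{\alpha2}=\vartheta^\alpha$. Write $\delta F=d\mathsf a-\iota_YH$. Let $v+x$, with $x=x^my_m$, span the deformed distribution. Linearizing (2.1) gives

$$(d\mathsf a-\iota_YH)(v,w)=0,\qquad \nabla_vY+\tau_2(Y,v)+Ex=0,\qquad (d\mathsf a-\iota_YH)(v,y)+F(x,y)=0 .$$

The first equation is the Abelian case of (3.1), with $\mathbb A=\mathsf a$ and $\mathbb X=Y$. This identifies $\mathbb X$ as the transverse displacement and fixes its normalization.

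At $\eta=0$ the other two equations give $d\mathsf a(v,y_m)=(Mx)_m$. By (2.3) and (2.4), the supersymmetry variation of (3.4) is then

$$\rho Mx-\nabla_vY=K^T(Ex+\nabla_vY)=-(\vartheta h^{-1})\,\sigma\,\epsilon .$$

Hence $\psi$ is a constant multiple of $\vartheta h^{-1}$.

To expand the bosonic part of $S_p$, put $f=d\mathsf a$, $\hat Z_s=\exp(sY)$ and $F_s=F+f-\int_0^sds'\,\iota_YH|_{\hat Z_{s'}}$. Then

$$S_p[Y,f]=-\int e^{-\Phi}\sqrt{-\det(g+F_s)}\,\Big|_{s=1}+\int\hat C\wedge e^{F+f}+\int_0^1\!ds\int\iota_YR\,|_{\hat Z_s}\wedge e^{F_s}.\tag{5.1}$$

Let $S^{(2)}$ be the quadratic part of (5.1), together with the known quadratic action for $\vartheta$ [20]. Its two-derivative terms are

$$\mu_0\big[-\tfrac14G^{mk}G^{nl}f_{mn}f_{kl}-\tfrac12G^{mn}\nabla_mY\cdot\nabla_nY\big]$$

and terms of the form $f\wedge f\wedge(\text{background})$. The latter contribute only first derivatives to the equations. By (2.4) and (2.7), the fermionic kinetic operator is $\sigma^a\rho_a{}^m\partial_m$ acting on $\vartheta h^{-1}$.

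The equations of $S^{(2)}$ and the linear part of $\mathcal E$ therefore have the same leading terms. Their difference contains only $V$, $\partial V$ and $\psi$, and we have just seen that it vanishes on all solutions of the linearized brane equations. These three quantities can be prescribed freely at a point, so the difference is zero.

Define $S^{(2)}_{\rm cov}$ from $S^{(2)}$ by replacing $f\to\mathbb G$ and $Y\to\mathbb X$, making derivatives gauge covariant, and taking the trace. In the Dirac term, normalized as in (3.7), replace $\rho_a{}^m\partial_m$ by $D_a$.

After the quartic potential is added, this functional has the same leading and quadratic terms as $S$. By (3.8), the remainder has the form $\int c^{abc}(V_a,[V_b,V_c])$. Gauge invariance requires $\rho_a{}^mc^{abc}=0$, so all three indices are normal. Thus

$$S=S^{(2)}_{\rm cov}-\int d^{p+1}\xi\,\mu_0\Big[\tfrac14\big([\mathbb X^i,\mathbb X^j],[\mathbb X^i,\mathbb X^j]\big)+\tfrac16c_{ijk}\big(\mathbb X^i,[\mathbb X^j,\mathbb X^k]\big)\Big].\tag{5.2}$$

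For $p\ge7$ the last term is absent, and the action is now fully determined.

### 5.2 The dielectric coupling

Let $p\le6$. Since $c_{ijk}$ does not depend on the Lie algebra, we may compute it for the Poisson algebra of a plane with coordinates $u^r$ and bracket $\{f,g\}=\partial_1f\,\partial_2g-\partial_2f\,\partial_1g$. For this we use the familiar relation between Poisson algebras and branes with two more dimensions [21, 4].

Consider a D$(p+2)$-brane on $W_0\times\mathbb R^2$, described by (5.1) with

$$Y\to tY(\xi,u),\qquad f\to t(\omega+d\mathsf a),\qquad \omega=du^2\wedge du^1 .$$

Here $t$ is small, $\mathsf a=\mathsf a_m(\xi,u)d\xi^m$, and $\omega$ orients the plane. We have

$$\omega+d\mathsf a=(du^2-\partial_1\mathsf a)\wedge(du^1+\partial_2\mathsf a)+\mathbb G,\qquad \mathbb G=d_\xi\mathsf a+\tfrac12\{\mathsf a,\mathsf a\}.\tag{5.3}$$

The two one-forms in (5.3) annihilate the vectors $\partial_m+\{\mathsf a_m,\cdot\}$. Use these vectors and $\partial_r$ as a basis. The $mn$ block of $M$ is then the covariantized D$p$-brane matrix. The mixed blocks are $O(t^2)$, so their relative contribution to $\det M$ is $O(t^3)$. For the remaining block,

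$$\sqrt{\det M_{rs}}=t+t^3\Big[\tfrac14\{Y^i,Y^j\}^2+\tfrac16H_{ijk}Y^i\{Y^j,Y^k\}\Big]+O(t^4).$$

In the Wess–Zumino term, taking both $u$-legs from $e^{F_s}$ gives the covariantized D$p$-brane expression. Taking both from $R$ gives

$$-\tfrac16t^3\,Y^i\{Y^j,Y^k\}\;\iota_k\iota_j\iota_iR\wedge e^F .$$

The mixed terms are $O(t^4)$.

The order $t$ of the action is a constant. The order $t^2$ is a total derivative, by the center of mass equations. The order $t^3$ is the bosonic part of (5.2), with $(x,y)=\int d^2u\,xy$ and with the coefficient

$$\boxed{\,\mu_0\,c_{ijk}\,d^{p+1}\xi=\mu_0\,H_{ijk}\,d^{p+1}\xi+\big(\iota_k\iota_j\iota_iR\wedge e^F\big)_{p+1}\,}\tag{5.4}$$

We must still show that this is also the coefficient produced by the constraint (3.1).

The D$(p+2)$-brane equations have power series solutions, regular in $t$, with arbitrary linearly independent $\partial_1Y$ and $\partial_2Y$ at a chosen point. Indeed, in the gauge $\mathsf a_0=0$ only the Gauss law restricts the initial data. For $p\ge1$ it can be solved for a spatial derivative of the electric field. For $p=0$ it holds when the initial momenta do not depend on $u$.

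Extend such a solution to a superembedding by $\kappa$-transformations. The conditions

$$\partial_r\hat Z=O(t),\qquad \iota_{\partial_r}F=O(t),\qquad F(\partial_{u^1},\partial_{u^2})=-t+O(t^2)$$

imply that the matrix $K$ of (2.3) is regular in $t$ and tends to that of the D$p$-brane. The $\kappa$-transformation displaces $\hat Z$ by $(0,\kappa,\kappa h)$ and changes $F$ by $-\iota_\kappa H$. For $u$-independent $\kappa$ it therefore preserves these conditions.

The superembedding is thus regular in $t$. To first order its field strength is $F+t(\omega+d\mathsf a-\iota_YH)$, where $\mathsf a$ is now a superform whose $u$-legs can be gauged away. By (5.3), the order $t$ of the second constraint in (2.1) is precisely (3.1) for the Poisson algebra, with $\mathbb X=Y$ on $W_0$.

The limit $t\to0$ of our solution therefore obeys the equations of (5.2) both with the true coefficient and with (5.4). The difference of the two coefficients annihilates $\{Y^j,Y^k\}$, which at the chosen point is an arbitrary simple bivector. Hence the coefficients agree.

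*Thus, in any bosonic background, the action of the matrix fields is (5.2) with the dielectric coupling (5.4).* This is the cubic coupling of [4], here derived from the superembedding constraint for arbitrary center of mass motion and worldvolume flux.

### 5.3 The case $p=0$

Use Fermi coordinates along the worldline. Let $k_i$ be its acceleration, and let a dot denote the proper time derivative with the induced normal connection. The curvature convention is such that geodesic deviation reads $\ddot Y^i=-\mathcal R_{0i0j}Y^j$. To second order in $Y$, the line element and the Wess–Zumino Lagrangian are

$$1+k_iY^i+\tfrac12\mathcal R_{0i0j}Y^iY^j-\tfrac12\dot Y^2,\qquad R_{i0}Y^i+\tfrac12R_{ij}Y^i\dot Y^j+\tfrac12(\nabla_jR_{i0}+k_jR_{i0})Y^iY^j .$$

The first-order terms of (5.1) give $k_i=\partial_i\Phi+e^\Phi R_{i0}$. Using this, the bosonic Lagrangian of (5.2) becomes

$$L=e^{-\Phi}\Big[\tfrac12(D\mathbb X^i,D\mathbb X^i)-\tfrac14\big([\mathbb X^i,\mathbb X^j],[\mathbb X^i,\mathbb X^j]\big)-\tfrac12m_{ij}(\mathbb X^i,\mathbb X^j)-\tfrac16c_{ijk}\big(\mathbb X^i,[\mathbb X^j,\mathbb X^k]\big)\Big]+\tfrac12R_{ij}(\mathbb X^i,D\mathbb X^j),$$

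where $D$ is the gauge covariant time derivative and

$$c_{ijk}=H_{ijk}-e^\Phi R_{0ijk},$$

$$m_{ij}=\mathcal R_{0i0j}-\nabla_i\nabla_j\Phi-e^\Phi\nabla_{(i}R_{j)0}+\partial_i\Phi\,\partial_j\Phi-k_{(i}\partial_{j)}\Phi-k_ik_j .$$

Up to the usual term bilinear in $\psi$, the equation of motion is

$$D^2\mathbb X^i-[\mathbb X^j,[\mathbb X^j,\mathbb X^i]]=\big(\dot\Phi\,\delta_{ij}+e^\Phi R_{ij}\big)D\mathbb X^j-\tfrac12c_{ijk}[\mathbb X^j,\mathbb X^k]-\big(m_{ij}-\tfrac12e^\Phi\dot R_{ij}\big)\mathbb X^j .\tag{5.5}$$

This fixes the seven couplings of [8]. Three of them vanish, namely $q_1$, $q_2$ and $p_0$ in the notation of that paper. In particular, $H_{0ij}$ does not couple to $D\mathbb X^j$. The last term of (5.5) does not appear in [8]; its eleven-dimensional counterpart was found in [9].

There are two simple checks. First, $c_{ijk}$ is proportional to the contraction of the eleven-dimensional four-form with the null velocity, which is the combination that appears in [9]. Second, in a static background with $C_0=e^{-\Phi}\sqrt{-g_{00}}$ a D0-brane at rest feels no force, and the expression above gives $m_{ij}=0$.

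## 6 Conclusions and discussion

We have shown that the superembedding description of multiple D$p$-branes exists for all $p\le 9$ in every type II background, so there is no limiting dimension $p_c<9$. This does not conflict with the obstruction found in [10]. That obstruction concerns two gauge fields whose field strengths contain independent combinations of the NS-NS and RR two-forms.

We have also given a covariant, $\kappa$-symmetric action for this system. In curved superspace such an action appears to be new even for $p=0$. It involves ordinary $N\times N$ matrices, so no boundary fermions have to be quantized. In bosonic backgrounds it is a supersymmetric completion of the cubic dielectric term.

The construction has two limitations. First, it contains no higher multipole or Born–Infeld terms in the matrix fields, which [5] includes at the level of Poisson brackets. Second, the back reaction on the center of mass is included only to first order, whereas the flat D0-brane actions of [11] include it exactly. It remains open whether the double-trace variation of $NS_p+S$ can be cancelled by local terms in a general background.
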